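\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\bmu}{{\pmb\mu}}

\begin{document}
\title[Expansive $m$-isometries of finite multiplicity]{Expansive $m$-isometries of finite multiplicity and weighted Dirichlet-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghara, Gupta and Reza represented the analytic $m$-isometries obeying a system of operator inequalities as shifts on weighted Dirichlet-type spaces. We show that, when the cokernel is finite dimensional, the inequalities can be replaced by expansivity alone, provided distributions are admitted in place of measures. The main step is a Wold-type decomposition, on every invariant subspace, for expansive $m$-concave operators with finite dimensional cokernel. This settles the finite multiplicity case of a question of Shimorin for all $m$; it was known for $m\leqslant3$. We also compute the index of invariant subspaces, and we determine the orders and multiplicities for which a Beurling-type theorem holds in all the model spaces.
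\end{abstract}
\maketitle

\section{Introduction}
Throughout, Hilbert spaces are complex and separable, invariant subspaces are closed, and $m\geqslant2$ is an integer. For a bounded operator $T$ on $\cH$, put
\[
\beta_k(T):=\sum_{j=0}^k(-1)^{k-j}\binom kj{T^*}^jT^j .
\]
One calls $T$ \emph{expansive} if $\beta_1(T)\geqslant0$, \emph{$m$-concave} if $\beta_m(T)\leqslant0$, and an \emph{$m$-isometry} if $\beta_m(T)=0$. It is \emph{analytic} if $\cH_\infty(T):=\bigcap_nT^n\cH$ is zero. By the \emph{multiplicity} of $T$ we mean $\dim\ker T^*$. Let $[\cF]$ be the smallest invariant subspace containing a set $\cF$. The operator $T$ has the \emph{wandering subspace property} if $[\ker T^*]=\cH$. It admits a \emph{Wold-type decomposition} if $\cH_\infty(T)$ reduces $T$ to a unitary operator and $\cH=\cH_\infty(T)\oplus[\ker T^*]$. For left invertible $T$ we write $L_T:=(T^*T)^{-1}T^*$.

Richter \cite{R} and Olofsson \cite{O} identified the analytic $2$-isometries with the operators $M_z$ of multiplication by $z$ on Dirichlet-type spaces. Cyclic $m$-isometries were described by means of distributions on the unit circle $\TT$ by Agler and Stankus \cite{AS} and by Rydhe \cite{Ry}. Ghara, Gupta and Reza \cite{GGR} attached a space $\cH_\bmu(\cE)$ of $\cE$-valued holomorphic functions on the unit disc $\DD$ to each tuple $\bmu=(\mu_1,\ldots,\mu_{m-1})$ of $\mathcal B(\cE)$-valued semi-spectral measures on $\TT$. Their main theorem \cite[Theorem 1.2]{GGR} states that the operators $M_z$ on these spaces are, up to unitary equivalence, exactly the analytic $m$-isometries with
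\begin{equation}\label{ineq}
\beta_r(T)\geqslant\sum_{k=1}^\infty{L_T^*}^k\beta_{r+1}(T)L_T^k,\qquad r=1,\ldots,m-2.
\end{equation}
All these operators are expansive. Our aim is to dispense with \eqref{ineq}.

A \emph{Hermitian distribution} $\mu$ on $\TT$ is given by a polynomially bounded sequence $\{\hat\mu(k)\}_{k\in\mathbb Z}$ in $\mathcal B(\cE)$ with $\hat\mu(-k)=\hat\mu(k)^*$. For an $\cE$-valued polynomial $p=\sum p_kz^k$ and $n\geqslant0$, set
\begin{equation}\label{Dn}
D_{\mu,n}(p):=\sum_{k,l\geqslant0}\binom{\min(k,l)}{n}\big\langle\hat\mu(l-k)p_k,p_l\big\rangle .
\end{equation}
If $\mu$ is a semi-spectral measure, this is the weighted Dirichlet integral of order $n$, see \cite[Lemma 2.1]{GGR}. We call a tuple $\bmu=(\mu_1,\ldots,\mu_{m-1})$ of Hermitian distributions \emph{admissible} if $\sum_jD_{\mu_j,j-1}(p)\geqslant0$ for every $p$. In that case $\cH_\bmu(\cE)$ denotes the completion of the polynomials in the norm
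\[
\|p\|_\bmu^2:=\|p\|^2_{H^2(\cE)}+\sum_{j=1}^{m-1}D_{\mu_j,j}(p).
\]
We show in Section \ref{s5} that this is a space of holomorphic functions on which $M_z$ is automatically bounded. Tuples of semi-spectral measures are admissible, and for them we recover the spaces of \cite{GGR}, in which the polynomials are dense \cite[Proposition 4.2]{GGR}.

\begin{theorem}\label{model}
Let $T\in\mathcal B(\cH)$ and suppose that $\cE=\ker T^*$ is finite dimensional. Then $T$ is an expansive analytic $m$-isometry if and only if it is unitarily equivalent to $M_z$ on $\cH_\bmu(\cE)$ for an admissible $(m-1)$-tuple $\bmu$. The tuple is unique up to simultaneous conjugation by a unitary operator on $\cE$. It consists of semi-spectral measures if and only if \eqref{ineq} holds.
\end{theorem}

The difficulty in Theorem \ref{model} is the wandering subspace property. Richter \cite{Rinv} established it for analytic $2$-concave operators, and Shimorin \cite[p.~185]{Sh} asked whether every expansive $m$-concave operator admits a Wold-type decomposition. The answer is affirmative under \eqref{ineq}, see \cite[Theorem 5.7]{GGR}. It is negative in general, as was shown recently by Kujur \cite{K} for $m\geqslant4$ and by Suciu \cite{Su} for $m=3$; their examples have infinite multiplicity. The closest earlier result to ours is \cite[Theorem 2.2]{Su}, which is the case $m=3$ of part (i) of the next theorem. For an invariant subspace $\cW$ of $T$, define the \emph{fiber dimension}
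\[
\operatorname{fd}\cW:=\max_{w\in\DD}\dim\big(\cW/(\cW\cap(T-w)\cH)\big).
\]
For $M_z$ on $\cH_\bmu(\cE)$ this is the largest dimension of $\{f(w):f\in\cW\}$.

\begin{theorem}\label{wold}
Let $T$ be an expansive $m$-concave operator of finite multiplicity $d$, and let $\cW$ be an invariant subspace of $T$.
\begin{itemize}
\item[(i)] The operator $T|_\cW$ admits a Wold-type decomposition.
\item[(ii)] If $T$ is analytic, then $\cW=[\cW\ominus T\cW]$ and $\dim(\cW\ominus T\cW)=\operatorname{fd}\cW\leqslant d$.
\end{itemize}
\end{theorem}

Two ingredients of our proof appear in \cite{Su} for $m=3$. One is the compression of $T$ to the complement of the subspace generated by the wandering vectors. The other is the observation that the powers of $T$ grow at a controlled rate on a range $T^k\cH$, which has finite codimension. Suciu proceeds from there by estimating Gram determinants. We use instead the M\"obius invariance of the class and the maximum principle. In Section \ref{s3} these give a bound depending only on $m$ and $d$, and a change of norm then shows that the compression is unitary. Invariant subspaces are treated in Section \ref{s4}. There we also obtain a Beurling-type theorem for the Dirichlet-type spaces $\mathcal D_\alpha$, for every $\alpha>0$.

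It is asked at the end of the introduction of \cite{GGR} whether, for $m\geqslant3$, every restriction of $M_z$ to an invariant subspace of $\cH_\bmu(\cE)$ has the wandering subspace property. The following theorem gives the answer.

\begin{theorem}\label{dichotomy}
For given $m$ and $\cE$, the following are equivalent.
\begin{itemize}
\item[(i)] $m=2$ or $\dim\cE<\infty$.
\item[(ii)] For each admissible $(m-1)$-tuple $\bmu$, every $M_z$-invariant subspace $\cW$ of $\cH_\bmu(\cE)$ equals $[\cW\ominus z\cW]$.
\item[(iii)] The same holds for each $(m-1)$-tuple of semi-spectral measures.
\end{itemize}
\end{theorem}

Thus, for $m\geqslant3$, finite multiplicity cannot be omitted from Theorem \ref{model} or Theorem \ref{wold}. Expansivity cannot be omitted either, since there are analytic cyclic $3$-isometries without the wandering subspace property \cite[Example 3.1]{ACT}. In Section \ref{s6} we prove Theorem \ref{dichotomy}, and we show that $m$-concavity cannot be weakened to polynomial growth of $\|T^n\|$.

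\section{M\"obius transforms of expansive $m$-concave operators}\label{s2}
We shall use the following result of Shimorin.

\begin{prop}[{\cite[Proposition 3.4]{Sh}}]\label{shim}
If $T$ is expansive and $m$-concave, then $\cH_\infty(T)$ reduces $T$ to a unitary operator.
\end{prop}

Since $\cH_\infty(T)\perp\ker T^*$, it follows for such $T$ that $\cH_\infty(T)\perp[\ker T^*]$. Next comes the growth estimate (compare \cite[Lemma 2.1]{Su} for $m=3$). Put
\[
M_n:=(2n+2m)^{(m-1)/2}.
\]

\begin{lemma}\label{growth}
If $T$ is expansive and $m$-concave, then $\|T^nf\|\leqslant M_n\|f\|$ for $f\in T^{m-1}\cH$ and $n\geqslant0$. In particular, the spectral radius of $T$ is at most $1$.
\end{lemma}
\begin{proof}
Write $f=T^{m-1}g$ and $a_k=\|T^kg\|^2$, and let $\triangle$ be the forward difference. Since $\triangle^ma_k\leqslant0$, Newton's formula gives
\[
a_N=\sum_{j<m}\binom Nj\triangle^ja_0+\sum_{k=0}^{N-m}\binom{N-1-k}{m-1}\triangle^ma_k\leqslant\sum_{j<m}\binom Nj\triangle^ja_0 .
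\]
The sequence $\{a_k\}$ is nondecreasing, so $|\triangle^ja_0|\leqslant2^ja_{m-1}$ for $j<m$. Hence $a_N\leqslant(1+2N)^{m-1}a_{m-1}$, and we take $N=n+m-1$. Finally, $\|T^n\|\leqslant\|T^nT^{m-1}\|\leqslant M_n\|T^{m-1}\|$.
\end{proof}

We record some standard facts about an expansive operator $T$, cf.\ \cite[Section 2]{Sh}. Let $L=L_T$ and let $P=I-TL$, the orthogonal projection onto $\ker T^*$. Then $LT=I$ and
\begin{equation}\label{basic}
\|Pf\|^2+\|Lf\|^2\leqslant\|f\|^2,\qquad f=\sum_{k<n}T^kPL^kf+T^nL^nf .
\end{equation}
Define $(\Phi_Tf)(w):=P(I-wL)^{-1}f$ for $w\in\DD$. By \eqref{basic}, $\Phi_T$ is a contraction from $\cH$ into $H^2(\ker T^*)$ with kernel $\cH_\infty(T)$. It satisfies $\Phi_TT=M_z\Phi_T$, and it sends $e\in\ker T^*$ to the constant $e$.

Let $X_T$ be the strong limit of the decreasing sequence ${L^*}^kL^k$. Then
\begin{equation}\label{X}
0\leqslant X_T\leqslant I,\qquad T^*X_TT=L^*X_TL=X_T,\qquad X_T[\ker T^*]=\{0\}.
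\end{equation}
If $\|L^kf\|=\|f\|$ for all $k$, then \eqref{basic} gives $PL^kf=0$ for all $k$. Thus
\begin{equation}\label{XX}
\langle X_Tf,f\rangle=\|f\|^2\quad\Longrightarrow\quad f\in\cH_\infty(T).
\end{equation}

For $w\in\DD$ put $s_w=1-|w|^2$, $b_w(z)=(z-w)/(1-\bar wz)$, and
\[
\Lambda_T(w):=L(I-wL)^{-1},\qquad G_T(w):=b_{\bar w}(L)=-\bar wI+s_w\Lambda_T(w).
\]
From $LT=I$ and $TL=I-P$ we get
\begin{equation}\label{Lambda}
\Lambda_T(w)(T-w)=I,\qquad (T-w)\Lambda_T(w)f=f-(\Phi_Tf)(w).
\end{equation}
Finally, let $Y$ have spectral radius at most $1$, let $R=(I-\bar wY)^{-1}$, and let $Q$ be any bounded operator. Multiplying out gives
\begin{equation}\label{mob}
b_w(Y)^*Q\,b_w(Y)-Q=s_wR^*(Y^*QY-Q)R .
\end{equation}

\begin{lemma}\label{moebius}
Let $T$ be expansive and $m$-concave, let $w\in\DD$, and put $T_w:=b_w(T)$.
\begin{itemize}
\item[(i)] $T_w$ is expansive and $m$-concave. Consequently $\|T_w^nf\|\leqslant M_n\|f\|$ for $f\in T_w^{m-1}\cH$.
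\item[(ii)] $G_T(w)$ is a contraction, $G_T(w)T_w=I$, and $G_T(w)(I-\bar wT)^{-1}=\Lambda_T(w)$.
\item[(iii)] $f\in T_w^k\cH$ if and only if $\Phi_Tf$ vanishes to order at least $k$ at $w$. If $T$ has finite multiplicity $d$, then $T_w^k\cH$ has codimension $kd$.
\end{itemize}
\end{lemma}
\begin{proof}
Iterating \eqref{mob} with $Y=T$ gives $\beta_k(T_w)=s_w^k{R^*}^k\beta_k(T)R^k$, which proves (i). The first assertion of (ii) is \eqref{mob} for $Y=L$, $Q=I$ and the point $\bar w$. The other two follow from
\[
(L-\bar w)(T-w)=(I-wL)(I-\bar wT),\qquad L-\bar w=L(I-\bar wT).
\]
For (iii), note that $T_w^k\cH=(T-w)^k\cH$ and use \eqref{Lambda} inductively. The codimension is $kd$ because the range of $\Phi_T$ contains all polynomials.
\end{proof}

\section{The wandering subspace property in finite multiplicity}\label{s3}
The goal of this section is Theorem \ref{wold}(i) for $\cW=\cH$. The following lemma turns an estimate valid off finitely many dimensions into a norm bound.

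\begin{lemma}\label{key}
For each integer $D\geqslant1$ there is a constant $K$, depending only on $D$ and $m$, with the following property. Let $A$ be an invertible operator of spectral radius at most $1$ with $\|A^{-1}\|\leqslant1$. Suppose that there is a subspace $\mathcal Y$ of codimension at most $D$ such that $\|A^nx\|\leqslant M_n\|x\|$ for all $x\in\mathcal Y$ and $n\geqslant0$. Then $\|A\|\leqslant K$.
\end{lemma}
\begin{proof}
Put $C=A^{-1}$ and $\varepsilon=1/\|A\|$. The function $(C-\lambda)^{-1}=A(I-\lambda A)^{-1}$ is holomorphic in $\DD$, and its norm at $0$ is $1/\varepsilon$. By the maximum principle, for $j=0,\ldots,D$ there are a point $\lambda_j$ and a unit vector $x_j$ with
\[
|\lambda_j|=\frac j{2D},\qquad\|(C-\lambda_j)x_j\|\leqslant2\varepsilon .
\]
Fix $n$ so large that $(D+1)M_n2^{-n}\leqslant\frac12(4D)^{-D}$. Choose scalars $a_0,\ldots,a_D$ with $\max|a_j|=1$ such that $y=\sum a_jx_j$ satisfies $C^ny\in\mathcal Y$. Since $\|C\|\leqslant1$ and $|\lambda_j|\leqslant\frac12$, factoring $C^n-\lambda_j^n$ gives $\|C^nx_j\|\leqslant2^{-n}+4\varepsilon$. Therefore
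\begin{equation}\label{up}
\|y\|\leqslant M_n\|C^ny\|\leqslant\tfrac12(4D)^{-D}+4(D+1)M_n\varepsilon .
\end{equation}

For a lower bound, pick $i$ with $|a_i|=1$ and let $Q=\prod_{j\neq i}(C-\lambda_j)$. Each of the $D$ factors has norm at most $2$, so $\|Qx_j\|\leqslant2^D\varepsilon$ for $j\ne i$. Replacing the factors one at a time by the scalars $\lambda_i-\lambda_j$, we also find
\[
\Big\|Qx_i-\prod_{j\ne i}(\lambda_i-\lambda_j)x_i\Big\|\leqslant D2^D\varepsilon .
\]
As $|\lambda_i-\lambda_j|\geqslant1/(2D)$, it follows that $2^D\|y\|\geqslant\|Qy\|\geqslant(2D)^{-D}-2D2^D\varepsilon$. Comparison with \eqref{up} yields
\[
\tfrac12(4D)^{-D}\leqslant\big(4(D+1)M_n+2D\big)\varepsilon,
\]
which is the required bound on $1/\varepsilon$.
\end{proof}

For the rest of this section and throughout the next, $T$ is expansive and $m$-concave of finite multiplicity $d$. We put $D=(m-1)d+1$ and let $K$ be the constant of Lemma \ref{key}. Given an invariant subspace $\cW$, we write
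\[
S=T|_\cW,\qquad\cF=\cW\ominus T\cW,\qquad\cN=\cW\ominus[\cF],
\]
and $\pi$ denotes the orthogonal projection of $\cW$ onto $\cN$. The operator $S$ is again expansive and $m$-concave. Since $[\cF]$ is invariant under $S$ and $L_S$, the compressions $A=\pi S|_\cN$ and $C=\pi L_S|_\cN$ satisfy $\pi S=A\pi$ and $\pi L_S=C\pi$. We have $L_SS=I$, and $I-SL_S$ has range $\cF$. Hence $C=A^{-1}$. Moreover $\|C\|\leqslant1$, and $A$ has spectral radius at most $1$ because $\|A^n\|\leqslant\|T^n\|$.

\begin{prop}\label{uniform}
We have $\|b_w(A)\|\leqslant K$ for every $w\in\DD$. Consequently,
\[
\|f\|\leqslant K\lim_{n\to\infty}\|L_S^nf\|,\qquad f\in\cN .
\]
\end{prop}
\begin{proof}
The operator $b_w(A)$ has spectral radius at most $1$, and its inverse is the contraction $b_{\bar w}(C)$. By Lemma \ref{moebius}, the subspace $\cN\cap T_w^{m-1}\cH$ has codimension at most $D$ in $\cN$, and on it
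\[
\|b_w(A)^nx\|=\|\pi T_w^nx\|\leqslant M_n\|x\|.
\]
So Lemma \ref{key} applies to $b_w(A)$.

Now $(I-\bar wA)^{-1}f=b_w(A)(A-w)^{-1}f$ and $(A-w)^{-1}=\sum_{n\geqslant0}w^nC^{n+1}$. Integrating squared norms over the circle $|w|=\rho$, we obtain
\[
\|f\|^2\leqslant(1-\rho^2)\sum_{n\geqslant0}\rho^{2n}\|A^nf\|^2\leqslant K^2(1-\rho^2)\sum_{n\geqslant0}\rho^{2n}\|C^{n+1}f\|^2 .
\]
Since $\|C^nf\|\leqslant\|L_S^nf\|$, it remains to let $\rho\to1$.
\end{proof}

The last step is a form of the criterion of Sz.-Nagy and Foias for a contraction to be similar to a unitary operator \cite[Chapter IX]{NF}. What matters now is that $K$ depends only on $m$ and $d$.

\begin{theorem}\label{base}
Every expansive $m$-concave operator of finite multiplicity admits a Wold-type decomposition.
\end{theorem}
\begin{proof}
Let $\cE=\ker T^*$ and $X=X_T$. For $0<t<1$, consider the equivalent inner product $\langle f,g\rangle_t:=\langle(I-tX)f,g\rangle$. By \eqref{X},
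\[
\|T^kf\|_t^2=\|T^kf\|^2-t\langle Xf,f\rangle,
\]
so $T$ is expansive and $m$-concave in the new norm. Since $X$ vanishes on $[\cE]$, neither $\cE$ nor $[\cE]$ changes its orthogonal complement. Hence $\ker T^*$ and $L_T$ do not change either.

Apply Proposition \ref{uniform} in the new norm, with $\cW=\cH$. For $f\perp[\cE]$ it gives
\[
\|f\|^2-t\langle Xf,f\rangle\leqslant K^2\lim_{n\to\infty}\|L_T^nf\|_t^2=K^2(1-t)\langle Xf,f\rangle .
\]
Letting $t\to1$, we find $\langle Xf,f\rangle=\|f\|^2$. Thus $f\in\cH_\infty(T)$ by \eqref{XX}, and Proposition \ref{shim} finishes the proof.
\end{proof}

\section{Invariant subspaces and their index}\label{s4}
Let $\Pi$ be the orthogonal projection of $\cH$ onto $[\ker T^*]$. By Theorem \ref{base}, $\Pi$ commutes with $T$ and $L_T$, and $T$ is unitary on $\ker\Pi$. The contractions $L_T^k$ tend to $0$ on a dense subset of $[\ker T^*]$, so $L_T^k\Pi\to0$ strongly. Let $\sigma$ be normalized arc length on $\TT$, and write $\int_\rho\varphi$ for $\int_\TT\varphi(\rho\zeta)\,d\sigma(\zeta)$. Then, for $f\in\cH$,
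\begin{equation}\label{small}
\int_\rho s_w\|\Lambda_T(w)\Pi f\|^2=(1-\rho^2)\sum_{k\geqslant0}\rho^{2k}\|L_T^{k+1}\Pi f\|^2\longrightarrow0\qquad(\rho\to1),
\end{equation}
and the integral never exceeds $\|\Pi f\|^2$.

The following trace inequality is the source of the index formula.

\begin{prop}\label{trace}
If $\{e_i\}$ is an orthonormal basis of $\cF=\cW\ominus T\cW$, then
\[
\sum_i\|\Pi e_i\|^2\leqslant\operatorname{fd}\cW\leqslant d .
\]
\end{prop}
\begin{proof}
Put $r=\operatorname{fd}\cW$. By Lemma \ref{moebius}(iii), $r$ is the largest dimension of $\{(\Phi_Tf)(w):f\in\cW\}$, so $r\leqslant d$. Consider the functions in $\Phi_T\cW$ that vanish to order at least $j$ at $w$. Their $j$-th Taylor coefficients at $w$ span at most $r$ dimensions, since otherwise $r+1$ of the functions would have linearly independent values at points near $w$. As $\Phi_T\Pi=\Phi_T$, it follows that $\{f\in\cW:\Pi f\in T_w^k\cH\}$ has codimension at most $kr$ in $\cW$.

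Fix $e_1,\ldots,e_n$, an integer $J\geqslant1$ and $w\in\DD$. Define $\Gamma:\mathbb C^{Jn}\to\cW$ by
\[
\Gamma c:=s_w^{1/2}\sum_{l=0}^{J-1}\sum_{i=1}^nc_{l,i}\,T_w^l(I-\bar wT)^{-1}e_i .
\]
The functions $s_w^{1/2}b_w(z)^l(1-\bar wz)^{-1}e_i$ are orthonormal in $H^2(\cF)$. Therefore $\|c\|=\|\Phi_S\Gamma c\|\leqslant\|\Gamma c\|$.

Let $\mathcal Y$ be the set of all $c$ with $\Pi\Gamma c\in T_w^{J+m-1}\cH$. Then $\dim\mathcal Y\geqslant Jn-(J+m-1)r$. Write $G=G_T(w)$. For $c\in\mathcal Y$, the vector $h=G^J\Pi\Gamma c$ lies in $T_w^{m-1}\cH$ and $\Pi\Gamma c=T_w^Jh$. So, by Lemma \ref{moebius}(i),
\[
\|c\|^2\leqslant\|(I-\Pi)\Gamma c\|^2+M_J^2\|G^J\Pi\Gamma c\|^2,\qquad c\in\mathcal Y .
\]
Sum this over an orthonormal basis of $\mathcal Y$, and bound the two sums on the right by the squared Hilbert--Schmidt norms of $(I-\Pi)\Gamma$ and $G^J\Pi\Gamma$. To estimate these norms, note that $T_w$ is unitary on $\ker\Pi$, that $\|G\|\leqslant1$, and that Lemma \ref{moebius}(ii) gives
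\[
G^J\Pi T_w^l(I-\bar wT)^{-1}e_i=G^{J-l-1}\Lambda_T(w)\Pi e_i .
\]
After division by $J$ we arrive at
\[
n-\frac{J+m-1}{J}\,r\leqslant\sum_{i=1}^ns_w\big\|(I-\bar wT)^{-1}(I-\Pi)e_i\big\|^2+M_J^2\sum_{i=1}^ns_w\|\Lambda_T(w)\Pi e_i\|^2 .
\]
Apply $\int_\rho$. The first sum becomes $\sum_{i\leqslant n}\|(I-\Pi)e_i\|^2=n-\sum_{i\leqslant n}\|\Pi e_i\|^2$. The second tends to $0$ as $\rho\to1$, by \eqref{small}. Letting $J\to\infty$ gives $\sum_{i\leqslant n}\|\Pi e_i\|^2\leqslant r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{wold}(ii)}]
Here $\Pi=I$, so $\dim\cF\leqslant\operatorname{fd}\cW\leqslant d$. Thus $S$ is analytic and has finite multiplicity, and $\cW=[\cF]$ by Theorem \ref{base}. It follows that $(\Phi_T\cW)(w)=(\Phi_T\cF)(w)$ for every $w$, whence $\operatorname{fd}\cW\leqslant\dim\cF$.
\end{proof}

When $T$ has a unitary part, $\cF$ may be infinite dimensional, and one more argument is needed.

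\begin{proof}[\textbf{Proof of Theorem \ref{wold}(i)}]
By Proposition \ref{shim} we may replace $\cW$ by $\cW\ominus\cH_\infty(S)$. So we assume that $S$ is analytic, and we have to show that $\cN=\{0\}$.

Define a seminorm on $\cW$ by $|g|^2:=\|g\|^2-\langle X_Sg,g\rangle$. By \eqref{X} and \eqref{mob}, each of $S$, $L_S$, $b_w(S)$ and $G_S(w)$ preserves the form $\langle X_Sg,g\rangle$. Hence $\pi$, $L_S$ and $G_S(w)$ are contractive for $|\cdot|$, and $|L_S^kg|\to0$. Also, if $g\in\cW$ and $\Pi g\in T_w^{m-1}\cH$, then
\begin{equation}\label{semi}
|T_w^ng|^2-|g|^2=\|T_w^n\Pi g\|^2-\|\Pi g\|^2\leqslant M_n^2\|\Pi g\|^2 .
\end{equation}

With $\{e_i\}$ as in Proposition \ref{trace}, put
\[
\eta(w)^2:=s_w\sum_i\|\Lambda_T(w)\Pi e_i\|^2 .
\]
That proposition, \eqref{small} and dominated convergence give $\int_\rho\eta^2\to0$. Applying \eqref{Lambda} first to $S$ and then to $T$, we get
\begin{equation}\label{compare}
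\Lambda_S(w)g=\Lambda_T(w)g-\Lambda_T(w)\big((\Phi_Sg)(w)\big),\qquad g\in\cW .
\end{equation}
Since $(\Phi_Sg)(w)$ lies in $\cF$ and has norm at most $s_w^{-1/2}\|g\|$, it follows that
\begin{equation}\label{PiG}
\|\Pi G_S(w)g\|\leqslant\|\Pi g\|+\eta(w)\|g\| .
\end{equation}

\emph{Claim.} Let $w\in\DD$ and $h\in\cW$ run through sequences along which $\|h\|$ is bounded and $|h|+\|\Pi h\|+\eta(w)\to0$. Then $|b_w(A)\pi h|\to0$.

Indeed, for each pair $(w,h)$ choose a unit vector $c\in\mathbb C^{D+1}$ such that $g=\sum_{j=0}^Dc_jG_S(w)^jh$ satisfies $\Pi g\in T_w^{m-1}\cH$. Then $|g|\to0$, and $\|\Pi g\|\to0$ by \eqref{PiG}. So \eqref{semi} gives, for each fixed $n$,
\[
\Big|\sum_{j=0}^Dc_j\,b_w(A)^{n-j}\pi h\Big|=|\pi T_w^ng|\longrightarrow0 .
\]
It suffices to prove the claim along subsequences on which $c$ converges. Let $j_0$ be the first index at which the limit of $c$ is nonzero, and take $n=j_0+1$. The terms with $j<j_0$ tend to $0$, because $c_j\to0$ and $\|b_w(A)\|\leqslant K$. The terms with $j>j_0$ tend to $0$, because
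\[
|b_w(A)^{n-j}\pi h|=|\pi G_S(w)^{j-n}h|\leqslant|h|.
\]
Only $c_{j_0}b_w(A)\pi h$ is left, and the claim follows.

Now fix $f\in\cN$ and put $h_w=s_w^{1/2}\Lambda_S(w)f$. Parseval's identity gives $\int_\rho\|h_w\|^2\leqslant\|f\|^2$ and $\int_\rho|h_w|^2\to0$. By \eqref{compare},
\[
\|\Pi h_w\|\leqslant s_w^{1/2}\|\Lambda_T(w)\Pi f\|+\eta(w)\|(\Phi_Sf)(w)\|,
\]
so $\int_\rho\|\Pi h_w\|\to0$. Consider the function
\[
\varphi(w):=|b_w(A)\pi h_w|^2=s_w\big|(I-\bar wA)^{-1}f\big|^2 .
\]
The claim and Chebyshev's inequality show that $\varphi(\rho\,\cdot)\to0$ in measure on $\TT$ as $\rho\to1$.

By \eqref{XX} and the analyticity of $S$, the contraction $L_S$ is completely non-unitary. Its minimal unitary dilation $V$ therefore has absolutely continuous spectral measure \cite[Theorem II.6.4]{NF}. We have
\[
\varphi(w)\leqslant K^2\|h_w\|^2\leqslant K^2s_w\|(I-wV)^{-1}f\|^2,
\]
and the right side is the Poisson integral of an integrable function. So the functions $\varphi(\rho\,\cdot)$ are uniformly integrable, and $\int_\rho\varphi\to0$. On the other hand $|A^nf|\geqslant|C^nA^nf|=|f|$, which gives
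\[
\int_\rho\varphi=(1-\rho^2)\sum_{n\geqslant0}\rho^{2n}|A^nf|^2\geqslant|f|^2 .
\]
Thus $|f|=0$, and $f\in\cH_\infty(S)=\{0\}$ by \eqref{XX}.
\end{proof}

We close the section with an application to the space $\mathcal D_\alpha$ of holomorphic functions $\sum a_nz^n$ with squared norm $\sum(n+1)^\alpha|a_n|^2$. Its wandering subspace property for finite Blaschke products is studied in \cite{GPS}. For $\alpha\leqslant1$ and $\alpha\leqslant2$, the generation statement below can be deduced from \cite{Rinv} and \cite{Su} respectively.

\begin{cor}
Let $\alpha>0$ and let $B$ be a finite Blaschke product of degree $r\geqslant1$. If a closed subspace $\cW$ of $\mathcal D_\alpha$ satisfies $B\cW\subseteq\cW$, then
\[
\dim(\cW\ominus B\cW)\leqslant r,\qquad\cW=\bigvee_{n\geqslant0}B^n(\cW\ominus B\cW).
\]
\end{cor}
\begin{proof}
Let $m=\lceil\alpha\rceil+1$. The $m$-th derivative of $x^\alpha$ is nonpositive for $x>0$, so $T=M_z$ is expansive and $m$-concave on $\mathcal D_\alpha$. From \eqref{mob} and the identity
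\[
(YZ)^*QYZ-Q=Z^*(Y^*QY-Q)Z+Z^*QZ-Q
\]
we obtain rational functions $g_1,\ldots,g_r$, independent of $Q$, with
\[
B(T)^*QB(T)-Q=\sum_ig_i(T)^*(T^*QT-Q)g_i(T).
\]
Iteration shows that $B(T)$ is expansive and $m$-concave. It is analytic and has multiplicity $r$, so Theorem \ref{wold}(ii) applies.
\end{proof}

\section{Model for expansive analytic $m$-isometries}\label{s5}
We first check that admissible tuples produce operators of the required kind. The next two propositions hold for any $\cE$. They are operator-valued counterparts of the construction in \cite{Ry}, except that boundedness of the shift is here a conclusion and not a hypothesis.

\begin{prop}\label{space}
Let $\bmu$ be admissible. Then $\cH_\bmu(\cE)$ is a space of holomorphic functions contractively contained in $H^2(\cE)$. On it, $M_z$ is a bounded expansive analytic $m$-isometry with $\ker M_z^*=\cE$, and
\begin{equation}\label{moments}
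\langle\beta_r(M_z)z^kx,y\rangle_\bmu=\langle\hat\mu_r(-k)x,y\rangle,\qquad x,y\in\cE,\ k\geqslant0,\ 1\leqslant r\leqslant m-1 .
\end{equation}
\end{prop}
\begin{proof}
Put $q(p)=\sum_jD_{\mu_j,j-1}(p)\geqslant0$ and $Lp=(p-p_0)/z$. Pascal's rule in \eqref{Dn} gives
\begin{equation}\label{pascal}
D_{\mu,n}(zp)-D_{\mu,n}(p)=D_{\mu,n-1}(p),\qquad\text{where }D_{\mu,-1}:=0 .
\end{equation}
Hence $\|zp\|_\bmu^2-\|p\|_\bmu^2=q(p)$, and the $(m-1)$-th differences of $k\mapsto q(z^kp)$ vanish. For $n\geqslant1$, the sum \eqref{Dn} does not involve $p_0$. So constants are orthogonal to multiples of $z$, and induction on the degree yields
\begin{equation}\label{normformula}
\|p\|_\bmu^2=\|p\|^2_{H^2(\cE)}+\sum_{k\geqslant1}q(L^kp).
\end{equation}

We claim that $q(p)\leqslant c\|p\|_\bmu^2$ for a constant $c$. Let $g=L^{m-1}p$. For $0\leqslant j\leqslant m-1$ we can write $L^{m-1-j}p=z^jg+r_j$, where $r_j$ has degree less than $j$ and $\|r_j\|_{H^2}\leqslant\|p\|_{H^2}$. Since the degrees are bounded, $q(r_j)\leqslant c_1\|p\|_\bmu^2$. Together with \eqref{normformula}, this gives $q(z^jg)\leqslant c_2\|p\|_\bmu^2$ for $j\leqslant m-2$. The vanishing of the $(m-1)$-th difference then bounds $q(z^{m-1}g)$. As $p=z^{m-1}g+r_{m-1}$, the claim follows.

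Thus multiplication by $z$ extends to a bounded expansive $m$-isometry $M$ on the completion. The orthogonal sum $\cE\oplus\operatorname{ran}M$ is closed and dense, so $\ker M^*=\cE$. The polynomials are dense, so $M$ is analytic by Proposition \ref{shim}. Hence $\Phi_M$, which is the identity on polynomials, embeds the completion contractively in $H^2(\cE)$.

Finally, \eqref{pascal} gives $\langle\beta_r(M)p,p\rangle_\bmu=\sum_{j\geqslant r}D_{\mu_j,j-r}(p)$. Polarize and evaluate at $(z^kx,y)$. Only the term $j=r$ survives, and \eqref{moments} results.
\end{proof}

\begin{prop}\label{realize}
Let $T$ be an expansive $m$-isometry with the wandering subspace property, and let $\cE=\ker T^*$. Then $T$ is unitarily equivalent to $M_z$ on $\cH_\bmu(\cE)$ for an admissible $\bmu$.
\end{prop}
\begin{proof}
For $k\geqslant0$ and $1\leqslant r\leqslant m-1$, let $\hat\mu_r(-k)$ be the compression of $\beta_r(T)T^k$ to $\cE$, and let $\hat\mu_r(k)=\hat\mu_r(-k)^*$. By Lemma \ref{growth}, these are Hermitian distributions. We have ${T^*}^lT^l=\sum_{r<m}\binom lr\beta_r(T)$. So for $k\geqslant l$ and $x,y\in\cE$,
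\[
\langle T^kx,T^ly\rangle=\delta_{kl}\langle x,y\rangle+\sum_{r=1}^{m-1}\binom lr\langle\hat\mu_r(l-k)x,y\rangle .
\]
Consequently $\|\sum T^kp_k\|^2=\|p\|_\bmu^2$ for every polynomial $p$. By \eqref{pascal}, the expansivity of $T$ says precisely that $\bmu$ is admissible. The isometry $p\mapsto\sum T^kp_k$ has dense range and intertwines $M_z$ with $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{model}}]
The equivalence follows from Theorem \ref{base} and Propositions \ref{space} and \ref{realize}. A unitary operator intertwining two model shifts restricts to a unitary operator between the kernels of their adjoints, and by \eqref{moments} this restriction conjugates one tuple into the other. The last assertion follows from this uniqueness and \cite[Theorem 1.2]{GGR}.
\end{proof}

\begin{rem}
The new class is strictly larger than that of \cite{GGR}. For instance, $(\sigma,-\sigma,\sigma)$ is admissible for $m=4$ and $\cE=\mathbb C$, because the corresponding form $q$ is diagonal and $q(z^n)=(n-1)(n-2)/2\geqslant0$. By Theorem \ref{wold}(ii), the class in Theorem \ref{model} is also closed under restriction to invariant subspaces. In particular, every nonzero invariant subspace of a scalar space $\cH_\bmu(\mathbb C)$ has index one and is generated by a single wandering vector. Note that for general distributions $\cH_\bmu(\cE)$ is defined as a completion; we do not claim that it is characterized by the convergence of Dirichlet integrals.
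\end{rem}

\section{Necessity of the hypotheses}\label{s6}
We now construct an invariant subspace of a space from \cite{GGR} that is not generated by its wandering vectors. The functional which detects this is of the same kind as the one in \cite[Proposition 3.1]{Su}.

\begin{proof}[\textbf{Proof of Theorem \ref{dichotomy}}]
If $\dim\cE<\infty$, then (ii) follows from Theorem \ref{wold}(ii). If $m=2$, it follows from Richter's theorem that analytic $2$-concave operators have the wandering subspace property \cite[Theorem 1]{Rinv}. Clearly (ii) implies (iii). It remains to disprove (iii) when $n:=m-1\geqslant2$ and $\cE$ is infinite dimensional.

We may take $\cE=L^2(\TT,\sigma)\oplus\ell^2$. Let $u_k(\zeta)=\zeta^{-k}$ in the first summand, and let $\{\epsilon_k\}_{k\geqslant0}$ be the standard basis of the second. Let $\mu(\Delta)$ act as multiplication by $\chi_\Delta$ on $L^2$ and as $0$ on $\ell^2$. Put $\bmu=(0,\ldots,0,\mu)$.

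For a polynomial $p$, denote by $p_k'$ the $L^2$-component of $p_k$, and put $\tau_i=\sum_{k\geqslant i}\langle p_k,u_k\rangle$. Since $\binom Nn=\sum_{i=n}^N\binom{i-1}{n-1}$, formula \eqref{Dn} gives
\[
D_{\mu,n}(p)=\sum_{i\geqslant n}\binom{i-1}{n-1}\Big\|\sum_{k\geqslant i}\zeta^kp_k'\Big\|_{L^2}^2\geqslant\sum_{i\geqslant n}\binom{i-1}{n-1}|\tau_i|^2 .
\]
For $i<n$ we have $|\tau_i|\leqslant|\tau_n|+\sqrt n\,\|p\|_{H^2}$. As $n\geqslant2$, it follows that $\sum_{i\geqslant0}(i+1)|\tau_i|^2\leqslant c\|p\|_\bmu^2$. Let $\lambda_k=(k+1)^{2/3}$ for $k\geqslant-1$, and define
\[
\ell(p):=\sum_{k\geqslant0}\lambda_k\langle p_k,u_k\rangle=\sum_{i\geqslant0}(\lambda_i-\lambda_{i-1})\tau_i .
\]
Because $\sum(\lambda_i-\lambda_{i-1})^2/(i+1)<\infty$, this extends to a bounded functional on $\cH_\bmu(\cE)$. It vanishes on $H^2(\ell^2)$, which is contained isometrically in $\cH_\bmu(\cE)$.

Since $\sum_{j\geqslant0}\lambda_j^{-2}<\infty$, the functions
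\[
x_k:=\lambda_k^{-1}(u_k+\epsilon_k)+2\sum_{j>k}\lambda_j^{-1}z^{j-k}\epsilon_j,\qquad k\geqslant0,
\]
belong to $\cH_\bmu(\cE)$. Let $\cW$ be the invariant subspace that they generate, and put
\[
v_k:=x_k-zx_{k+1}=\lambda_k^{-1}(u_k+\epsilon_k)+\lambda_{k+1}^{-1}z(\epsilon_{k+1}-u_{k+1}).
\]
Each $v_k$ has degree one, so $D_{\mu,n}(v_k)=0$, and inner products with $v_k$ are Hardy space inner products. Now $\epsilon_{k+1}-u_{k+1}$ is orthogonal to every $x_j(0)$. Hence $v_k\perp z^ix_j$ for all $i\geqslant1$ and $j\geqslant0$, that is, $v_k\in\cW\ominus z\cW$.

The projection onto $\cW\ominus z\cW$ sends $x_k$ to $v_k$ and annihilates $z^ix_k$ for $i\geqslant1$. So the vectors $v_k$ span a dense subspace of $\cW\ominus z\cW$. Finally, $\ell(z^ix_k)=\delta_{ik}$, so $\ell(z^iv_k)=0$ for all $i,k\geqslant0$, whereas $\ell(x_0)=1$. Therefore $x_0\notin[\cW\ominus z\cW]$.
\end{proof}

An expansive $m$-concave operator satisfies $\|T^n\|^2=O(n^{m-1})$. Our last result shows that no bound of this type suffices for Theorem \ref{base}, even in multiplicity one.

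\begin{prop}
For every $\alpha>0$ there is an expansive analytic operator $T$ of multiplicity one, with $\|T^k\|^2\leqslant2(k+1)^\alpha$ for all $k$, which lacks the wandering subspace property.
\end{prop}
\begin{proof}
There is a nonzero positive singular measure on $\TT$ with modulus of continuity $O(t\log(1/t))$, see \cite{DSS}. Its Poisson integral is $O(\log(e/(1-|z|)))$. Hence a small multiple of it defines a nonconstant singular inner function $\theta$ with $|\theta(z)|\geqslant c(1-|z|)^{\alpha/4}$. Then $1/\theta=\sum c_nz^n$ is square integrable on $\DD$ against $(1-|z|^2)^{\alpha-1}$, which means that $\sum(n+1)^{-\alpha}|c_n|^2<\infty$.

Put $a_n(f)=\langle f,z^n\theta\rangle_{H^2}$, and let $\cH$ be the Hilbert space of all $f\in H^2$ with
\[
\|f\|^2:=\|f\|^2_{H^2}+\sum_{n\geqslant1}n^\alpha|a_n(f)|^2<\infty .
\]
We have $a_{n+1}(zf)=a_n(f)$ and $\sum_n|a_n(f)|^2\leqslant\|f\|_{H^2}^2$. It follows that $T=M_z$ is expansive and analytic, with $\|T^k\|^2\leqslant2(k+1)^\alpha$ and $T\cH=\{f\in\cH:f(0)=0\}$. Since $a_n(1)=0$ for $n\geqslant1$, the kernel of $T^*$ consists of the constants.

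The functional $\ell(f)=f(0)-\sum_{n\geqslant0}\bar c_na_n(f)$ is bounded on $\cH$. It vanishes on polynomials, because $\theta\sum c_nz^n=1$. But $f=1-\overline{\theta(0)}\theta$ has $a_n(f)=0$ for all $n\geqslant0$, so $f\in\cH$ and $\ell(f)=1-|\theta(0)|^2\neq0$.
\end{proof}

\end{document}
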